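\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title{On the range of validity of Ruelle's theorem for Dyson potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which decay exponents $\alpha>1$ and inverse temperatures $\beta>0$ the transfer operator of the ferromagnetic Dyson potential has a principal eigenfunction. A continuous one exists if and only if $\alpha>3/2$ and $\beta<\beta_c$. Away from the single point $(\alpha,\beta)=(2,\beta_c)$, an integrable one exists if and only if either $\beta<\beta_c$, or $\beta>\beta_c$ and $\alpha>3/2$. At that point we deduce non-existence from a correlation estimate given in a recent preprint. These results prove one conjecture of van Enter, Fern\'andez, Makhmudov and Verbitskiy, and show that another holds for $\alpha\le3/2$ but fails for $3/2<\alpha\le2$.
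\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional interaction defines two families of Gibbs measures, one on the whole line and one on the half-line. Ruelle's theorem \cite{Rue} relates them. If the interaction decays quickly, the transfer operator has a positive continuous eigenfunction, and this function is the density of the whole-line measure with respect to the half-line one. The Dyson model, with couplings $\beta n^{-\alpha}$, is the standard example on which to test how far this extends. For $1<\alpha\le2$ it has a phase transition at some $\beta_c=\beta_c(\alpha)\in(0,\infty)$ \cite{Dys,FS}.

Van Enter, Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} showed that for small $\beta$ there is an integrable eigenfunction, which is continuous if $\alpha>3/2$. Both statements are now known for all $\beta<\beta_c$ \cite{JOP25,M2}. Two further conjectures were made in \cite{EFMV}: that there is no continuous eigenfunction for $\alpha\le3/2$, and that there is no integrable one for $\beta>\beta_c$. We prove the first. The second turns out to be true for $\alpha\le 3/2$, and false for every $\alpha\in(3/2,2]$ and every $\beta>\beta_c$. We also treat the critical temperature.

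The plan of the paper is the following.
\begin{itemize}
\item Sections \ref{s:notions1} and \ref{s:notions2} fix notation and state the known results that we use.
\item Section \ref{s:main1} contains the results on eigenfunctions (Theorems \ref{A}, \ref{B} and \ref{C}).
\item Section \ref{s:main2} contains the estimates on the ordered phase on which the existence result rests (Theorems \ref{D} and \ref{E}).
\item The proofs are in Section \ref{s:proofs}, and Section \ref{s:final} summarizes the phase diagram.
\end{itemize}

\section{Basic notions I: Dyson models and transfer operators}\label{s:notions1}

Fix $\alpha>1$ and $\beta>0$. Put $J(n)=\beta|n|^{-\alpha}$ for $n\ne0$, and $J(0)=0$. We write $P(F)$ for the expectation of $F$ under a measure $P$. Intervals are sets of integers, and $M_I=\sum_{x\in I}\sigma_x$. Positive constants $c,C$ may change from line to line.

\subsection{Gibbs measures}
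A \emph{ferromagnet} on a finite set $\Lambda\subset\Z$ is a probability measure on $\{\pm1\}^\Lambda$ proportional to
\[
\exp\Big(\sum_{x<y}K_{xy}\sigma_x\sigma_y+\sum_xg_x\sigma_x\Big),\qquad K\ge0,\quad g\ge0 .
\]
When $K_{xy}=J(x-y)$ we denote it by $\av{\cdot}_{\Lambda,g}$. Let
\[
h^\Lambda_x=\sum_{y\in\Z\setminus\Lambda}J(x-y),\qquad h_x=h_x^{\Z_+}\asymp(x+1)^{1-\alpha}.
\]
The fields $g=0$ and $g=h^\Lambda$ give free and plus boundary conditions. We write $Z_n$ for the free partition function of an interval of $n$ sites.

Let $\mu^\pm$ be the plus and minus states on $\Z$. Set
\[
m=m(\beta)=\mu^+(\sigma_0),\qquad G(r)=\mu^+(\sigma_0\sigma_r),\qquad \beta_c=\inf\{\beta:m(\beta)>0\}.
\]
For $\alpha>2$ one has $\beta_c=\infty$. The measures $\mu^\pm$ are ergodic, and $G\ge m^2$.

On the half-line, let $\nu_N=\av{\cdot}_{[0,N],g}$ with $g_x=\sum_{y>N}J(x-y)$. Let $\nu_N'$ be the measure with field $g+h$. As $N\to\infty$ they converge to measures $\nu^+$ and $\nu'$ on $X_+=\{\pm1\}^{\Z_+}$. The half-line plus state $\nu^+$ is tail trivial. It is the only half-line Gibbs measure if and only if $\nu^+(\sigma_x)=0$ for all $x$. Whenever we compare $\mu^\pm$ with a measure on $X_+$, we mean its restriction to $X_+$.

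\subsection{Transfer operators}
The Dyson potential and its transfer operator are
\[
\phi(\sigma)=\sum_{n\ge1}J(n)\sigma_0\sigma_n,\qquad \La f(\sigma)=\sum_{a=\pm1}e^{\phi(a\sigma)}f(a\sigma).
\]
The spectral radius of $\La$ is $\lambda=\lim Z_n^{1/n}$. The half-line Gibbs measures are exactly the probability measures $\nu$ with $\La^*\nu=\lambda\nu$ \cite{CLS}, and they have full support.

An \emph{eigenfunction} is a non-zero solution of $\La f=\lambda f$. An \emph{integrable eigenfunction} is a non-zero $f\in L^1(\nu)$ that solves this equation $\nu$-a.e., for some half-line Gibbs measure $\nu$. In either case $\La|f|\ge\lambda|f|$, and both sides have the same integral. So we may always assume $f\ge0$.

\begin{prop}\label{p:crit}
Let $\nu$ be a half-line Gibbs measure. Then $\La$ has an eigenfunction in $L^1(\nu)$ if and only if $\mu^+\ll\nu$ or $\mu^-\ll\nu$.
\end{prop}
\begin{proof}
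By \cite[Proposition 3.1]{EFMV}, the density of a shift-invariant probability measure with respect to $\nu$ is an eigenfunction. By the same proposition, if $f\ge0$ is a normalized eigenfunction then $f\nu$ is an equilibrium state. It is therefore the restriction of a translation-invariant Gibbs measure \cite[Theorem 15.39]{Geo}. By Theorem \ref{t:known}(a) below, it is a convex combination of $\mu^+$ and $\mu^-$.
\end{proof}

The existence results available so far are the following.

\begin{thm}\label{t:prior}
The operator $\La$ has
\begin{itemize}
\item[(i)] a continuous eigenfunction if $\alpha>2$ \cite{Rue,Wal};
\item[(ii)] a continuous eigenfunction if $\alpha>3/2$ and $\beta<\beta_c$ \cite{JOP25};
\item[(iii)] an integrable eigenfunction if $\alpha>1$ and $\beta<\beta_c$ \cite{M2}.
\end{itemize}
For small $\beta$, statements (ii) and (iii) are contained in \cite[Theorem C]{EFMV}.
\end{thm}

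In the other direction, the failure of the $g$-measure property proved in \cite{BEEL} excludes continuous eigenfunctions in a part of the region $\beta>\beta_c$.

\section{Basic notions II: Correlation inequalities and the phase transition}\label{s:notions2}

We use three classical inequalities \cite{FV,GHS}.
\begin{itemize}
\item \emph{Griffiths:} in a ferromagnet, expectations of products of spins are non-negative and increasing in $K$ and $g$.
\item \emph{FKG:} for $K\ge0$ and arbitrary real fields, increasing functions are positively correlated, and the measure is stochastically increasing in $g$.
\item \emph{GHS:} in a ferromagnet, the covariances $\av{\sigma_x;\sigma_z}$ are decreasing in $g$.
\end{itemize}
Integrating the GHS inequality along segments gives, for $g'\ge g\ge g^0\ge0$,
\begin{align}
\av{\sigma_x}_{\Lambda,g'}-\av{\sigma_x}_{\Lambda,g}&\le\sum_z\av{\sigma_x;\sigma_z}_{\Lambda,g^0}\,(g'_z-g_z),\label{ghs1}\\
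\sum_z\av{\sigma_x;\sigma_z}_{\Lambda,g}\,g_z&\le2\big(\av{\sigma_x}_{\Lambda,g}-\av{\sigma_x}_{\Lambda,g/2}\big),\label{ghs2}\\
\av{e^{tM_I}}_{\Lambda,0}&\le\exp\big(\tfrac12t^2\av{M_I^2}_{\Lambda,0}\big).\label{ghs3}
\end{align}

\begin{thm}\label{t:known}\leavevmode
\begin{itemize}
\item[(a)] \cite{Rao} Every translation-invariant Gibbs measure on $\Z$ is a convex combination of $\mu^+$ and $\mu^-$. In particular the free measures converge to $(\mu^++\mu^-)/2$. The function $m(\beta)$ is continuous at every $\beta\ne\beta_c$.
\item[(b)] \cite{ABF,DT} If $\beta<\beta_c$, then $\sum_rG(r)<\infty$. If $\beta\ge\beta_c$, then for all finite $\Lambda\ni x$,
\begin{equation}\label{simon}
\sum_{z\in\Lambda}\av{\sigma_x\sigma_z}_{\Lambda,0}\,h_z^\Lambda\ge1 .
\end{equation}
\item[(c)] \cite{FILS,ADS} If $\alpha<2$ and $\beta=\beta_c$, then $m=0$ and $\mu^+(M_I^2)\le C|I|^\alpha$ for all intervals $I$.
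\item[(d)] \cite{ACCN} If $\alpha=2$ and $\beta\ge\beta_c$, then $2\beta m^2\ge1$. Since $m$ is non-decreasing, the inequality is strict for $\beta>\beta_c$.
\end{itemize}
\end{thm}
The estimate in (c) is the infrared bound $\widehat G(p)\le C|p|^{1-\alpha}$ integrated against $|\widehat{\one_I}(p)|^2$; see also \cite[Section 3.3]{Pan}.

\section{Main results I: Existence and non-existence of eigenfunctions}\label{s:main1}

\begin{mainthm}\label{A}
The operator $\La$ has a continuous eigenfunction if and only if $\alpha>3/2$ and $\beta<\beta_c$.
\end{mainthm}

\begin{mainthm}\label{B}
Let $(\alpha,\beta)\ne(2,\beta_c(2))$. Then $\La$ has an integrable eigenfunction if and only if either $\beta<\beta_c$, or $\beta>\beta_c$ and $\alpha>3/2$. More precisely:
\begin{itemize}
\item[(i)] in these two cases $\mu^+$ and $\nu^+$ are equivalent, and each has finite relative entropy with respect to the other;
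\item[(ii)] if $\beta>\beta_c$ and $\alpha\le3/2$, then $\mu^+$ and $\mu^-$ are singular with respect to every half-line Gibbs measure;
\item[(iii)] if $\beta=\beta_c$ and $\alpha<2$, there is no integrable eigenfunction.
\end{itemize}
\end{mainthm}

The new content of Theorem \ref{A} is the ``only if'' direction. The new content of Theorem \ref{B} is everything that concerns $\beta\ge\beta_c$. The threshold $3/2$ is where $\sum h_x^2$ starts to diverge. It plays the same role for product-type potentials \cite{CDLS}, and it also appears for the Dyson model in a field \cite{M1}.

The excluded point is governed by a logarithmic correction.

\begin{mainthm}\label{C}
Let $\alpha=2$ and $\beta=\beta_c$. Put $w(n)=\beta\sum_{r=1}^nG(r)/r$, and assume that
\begin{equation}\label{div}
\sum_ne^{-2w(n)}=\infty .
\end{equation}
Then the half-line Gibbs measure is unique, and $\La$ has no integrable eigenfunction.
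\end{mainthm}

\begin{remark}\label{r:bh}
Bhattacharya's preprints give $2\beta_cm(\beta_c)^2=1$ \cite{Bh1} and
\begin{equation}\label{bh}
2\beta_cG(r)=1+\frac1{\log r}+O\Big(\frac{\log\log r}{\log^2r}\Big).
\end{equation}
The latter follows by combining equations (A1) and (A5) in the End Matter of \cite{Bh2} with the asymptotics of the critical orbit stated in its Part B. By \eqref{bh}, $e^{-2w(n)}\asymp1/(n\log n)$, so \eqref{div} holds. Granting \eqref{bh}, the equivalence in Theorem \ref{B} therefore has no exception. We have not re-derived \eqref{bh}, and no other result of this paper depends on it.
\end{remark}

\section{Main results II: The ordered phase on the half-line}\label{s:main2}

Theorem \ref{B}(i) requires quantitative control of the ordered phase all the way down to $\beta_c$. Call a measure \emph{admissible} if it equals $\av{\cdot}_{\Lambda,g}$ with $\Lambda$ an interval and $0\le g\le h^\Lambda$.

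\begin{mainthm}\label{D}
Let $1<\alpha\le2$ and $\beta>\beta_c$. There are $C,\eta>0$ such that, for every admissible measure $P$ and every interval $I\subset\Lambda$,
\[
P\big(|M_I|\le m|I|/3\big)\le\begin{cases}C\exp(-\eta|I|^{2-\alpha}),&\alpha<2,\\ C|I|^{-\eta},&\alpha=2.\end{cases}
\]
\end{mainthm}

The proof is a multiscale argument in the tradition of \cite{Ber,DGT}, carried out on spins instead of clusters. For $\alpha=2$ the closest earlier work is \cite{Bh1}. There, a comparison of pressures and an interface bound give order in free intervals along a sequence of lengths. Our argument uses the same two mechanisms, but we need all lengths and a rate, and we give an independent proof.

The next theorem measures how much the half-line feels the missing spins on its left. Put
\[
u(x)=\nu'(\sigma_x)-\nu^+(\sigma_x).
\]
By the Griffiths inequalities, $0\le m-\nu^+(\sigma_x)\le u(x)$.

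\begin{mainthm}\label{E}
Let $1<\alpha\le2$ and $\beta>\beta_c$. Then $u(x)=O(x^{-\gamma})$ for every $\gamma<\alpha-1$ if $\alpha<2$, and for some $\gamma>0$ if $\alpha=2$.
\end{mainthm}

In particular $\nu^+(\sigma_x)\to m>0$ for $\beta>\beta_c$, whereas $\nu^+(\sigma_x)=0$ for $\beta<\beta_c$. This gives the following.

\begin{cor}
For all $1<\alpha\le2$, the half-line and whole-line Dyson models have the same critical temperature.
\end{cor}
This was conjectured in \cite{JOP19} and proved for $\alpha<2$ in \cite{BJO}. The corollary adds the case $\alpha=2$.

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{A}}
Sufficiency is Theorem \ref{t:prior}. Conversely, let $f\ge0$ be a continuous eigenfunction. If $f$ vanished at a point, it would vanish at all preimages of that point under powers of the shift, and these are dense. Hence $f>0$, and $c\le\lambda^{-n}\La^n\one\le C$ for all $n$. Reading the $n$ added spins from right to left, we have
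\[
\La^n\one(\xi)=Z_n\Big\langle\exp\sum_{z=0}^{n-1}g_z(\xi)\sigma_z\Big\rangle_{[0,n),0},\qquad g_z(\xi)=\sum_{j\ge0}J(z+1+j)\xi_j .
\]
If $\xi$ is alternating, then $|g_z|\le J(z+1)$, which is summable. If $\xi\equiv1$, then $g_z=h_z$. Comparing these two configurations gives
\begin{equation}\label{bdd}
\sup_n\av{e^{H_n}}_{[0,n),0}<\infty,\qquad H_n=\sum_{z<n}h_z\sigma_z .
\end{equation}

Write $e^{h_z\sigma_z}=\cosh h_z+\sigma_z\sinh h_z$. The Griffiths inequality gives $\av{e^{H_n}}\ge\prod_{z<n}\cosh h_z$. This contradicts \eqref{bdd} when $\alpha\le3/2$.

Now let $\beta\ge\beta_c$, so that $\alpha\le2$. For $\Lambda=[0,n)$ we have $h_z^\Lambda=h_z+h_{n-1-z}$. Multiply \eqref{simon} by $h_x^\Lambda$ and sum over $x$. By reflection and spin-flip symmetry,
\[
2\sum_{z<n}h_z\le\Big\langle\Big(\sum_zh^\Lambda_z\sigma_z\Big)^2\Big\rangle\le4\av{H_n^2}\le8\av{e^{H_n}} .
\]
The left-hand side diverges, which again contradicts \eqref{bdd}.\qed

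\subsection{Proof of Theorem \ref{D} for $\alpha<2$}
Choose $\beta'\in(\beta_c,\beta)$ with $m(\beta')>2m/3$, and a large integer $\ell$. Let $N=|I|$ be large. Split $I$ into two intervals whose lengths differ by at most one, and repeat as long as the length is at least $2\ell$. This gives a binary tree of blocks whose leaves have lengths in $[\ell,2\ell)$. Along each branch, lengths grow by a factor of at least $3/2$. For a block $B$, put
\[
\kappa_B=\tfrac13(\beta-\beta')|B|^{-\alpha},\qquad K^B_{xy}=\beta'|x-y|^{-\alpha}+\sum_{B'\subset B}\kappa_{B'}\one_{\{x,y\in B'\}}\quad(x,y\in I),
\]
where the sum runs over blocks. Summing a geometric series shows that $K^I\le J$.

For a leaf $B$, let $A(B)^2$ be the expectation of $M_B^2$ under the free measure on $I$ at inverse temperature $\beta'$. For a block $B$ with children $B_1,B_2$, let
\[
A(B)=\sum_{i=1,2}\big(A(B_i)-3\kappa_{B_i}^{-1/2}\big)_+ .
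\]

\smallskip\noindent\textbf{Claim.} \emph{Every ferromagnet $P$ whose couplings on $I$ are at least $K^B$ satisfies}
\begin{equation}\label{tail}
P\big(|M_B|\le A(B)-s\big)\le2e^{-\kappa_Bs^2/2}\qquad(s\ge0).
\end{equation}

Integrating \eqref{tail} gives $P(|M_B|)\ge A(B)-3\kappa_B^{-1/2}$. We prove the claim by induction from the leaves.

Write $\kappa=\kappa_B$ and $A=A(B)$. Let $P'$ be obtained from $P$ by lowering every coupling inside $B$ by $\kappa$, so that $P\propto e^{\kappa M_B^2/2}P'$. It suffices to show that
\begin{equation}\label{norm}
P'(e^{\kappa M_B^2/2})\ge\tfrac12e^{\kappa A^2/2},
\end{equation}
because $(A-s)^2-A^2\le-s^2$ for $0\le s\le A$. For a leaf, \eqref{norm} follows from the Jensen and Griffiths inequalities. Otherwise write $M_i=M_{B_i}$. The Griffiths inequality gives $P'\big(e^{\kappa(M_1^2+M_2^2)/2}\sinh(\kappa M_1M_2)\big)\ge0$. Therefore
\[
P'(e^{\kappa M_B^2/2})\ge P'\big(e^{\kappa(M_1^2+M_2^2)/2}\cosh(\kappa M_1M_2)\big)\ge\tfrac12P'\big(e^{\kappa(|M_1|+|M_2|)^2/2}\big).
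\]
The induction hypothesis applies to $P'$ and gives $P'(|M_1|+|M_2|)\ge A$. Jensen's inequality now yields \eqref{norm}, and the claim follows.

\smallskip
By Theorem \ref{t:known}(a), every leaf farther than some constant $C_\ell$ from the ends of $I$ has $A(B)\ge2m|B|/3$. Moreover $\sum_B\kappa_B^{-1/2}\le CN\ell^{\alpha/2-1}$. Taking first $\ell$ and then $N$ large gives $A(I)\ge mN/2$. It remains to apply \eqref{tail} with $B=I$ and $s=mN/6$.\qed

\subsection{Proof of Theorem \ref{D} for $\alpha=2$}
In this subsection $\alpha=2$ and $\beta>\beta_c$. We need three lemmas. The first bounds the magnetization from above.

\begin{lem}\label{l:upper}
Let $\beta'\le\beta$ and $\varepsilon>0$. There are $r,c,C$ with the following property. Let $P$ be a ferromagnet on an interval $\Lambda$ with $K\le J$ and $g\le h^\Lambda$. If $\beta'<\beta$, assume also that $g=0$ and that $K_{xy}\le\beta'|x-y|^{-2}$ for $|x-y|\le r$. Then, for all intervals $I\subset\Lambda$,
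\[
P\big(|M_I|>(m(\beta')+\varepsilon)|I|\big)\le Ce^{-c|I|}.
\]
\end{lem}
\begin{proof}
Choose $s$ so that an interval $A$ of length $s$, with plus boundary condition at $\beta'$, has mean magnetization less than $(m(\beta')+\varepsilon/2)s$. Condition $P$ on the spins outside $A\subset\Lambda$. The resulting field on $A$ is bounded in absolute value by the plus boundary field at $\beta'$, increased by $2\beta/r$. For large $r$, the FKG and Griffiths inequalities therefore bound the conditional mean of $\pm M_A$ by $(m(\beta')+\varepsilon/2)s$. Cut $I$ into such intervals and apply Azuma's inequality.
\end{proof}

The second lemma says that a profile which is not nearly constant costs as much as one interface. For $v\in\mathbb R^n$ let
\[
e_n(v)=\sum_{2\le j-i\le n/\log n}\frac{v_iv_j}{(j-i+1)^2},\qquad e_n=e_n(1,\dots,1).
\]

\begin{lem}\label{l:energy}
Let $\rho,\tau\in(0,1)$ and let $n$ be large enough. If $v\in[-1,1]^n$ and $|\sum v_i|\le(1-\rho)n$, then $e_n(v)\le e_n-(2-\tau)\log n$.
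\end{lem}
\begin{proof}
The difference $e_n-e_n(v)$ is a sum of the non-negative terms $(1-v_iv_j)/(j-i+1)^2$. Take $t\in(0,\rho/2)$ with $2(1-2t)(1-t)>2-\tau$, and put $s=\lfloor n^{1-t}\rfloor$. Split $\{1,\dots,n\}$ into segments with lengths in $[s,2s)$. Call a segment \emph{positive} if the average of $v$ on it exceeds $1-t$, \emph{negative} if that average is below $-(1-t)$, and \emph{mixed} otherwise.

For a mixed segment $A$ we have $\sum_{i<j\in A}(1-v_iv_j)\ge(t|A|^2-|A|)/2$. So the pairs in $A$ contribute at least $t/4$. If there is no positive segment, or no negative one, then the hypothesis forces the mixed segments to cover at least $\rho n/4$ sites. They then contribute at least $\rho tn^t/32$, which is more than enough.

Otherwise fix $r\in[2,s]$. A positive segment contains $r$ consecutive sites on which the average of $v$ is at least $1-2t$. A negative segment contains $r$ consecutive sites on which it is at most $-(1-2t)$. Join these two windows by the $r$ arithmetic progressions of step $r$. Since $1-ab\ge|a-b|$ on $[-1,1]^2$, telescoping gives
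\[
\sum_i(1-v_iv_{i+r})\ge2r(1-2t).
\]
Summing over $r\in[2,s]$ with weights $(r+1)^{-2}$ proves the lemma.
\end{proof}

Suppose an interval $B$ is cut into $n$ cells of equal length $\ell$, with average spins $v_1,\dots,v_n$. Put $W_B=e_n(v)$. Then $\beta W_B$ is a pair interaction with couplings between $0$ and $J$. It involves only pairs whose distance lies strictly between $\ell$ and $\ell(1+n/\log n)$. By Lemma \ref{l:energy}, for any $\bar m>0$,
\begin{equation}\label{wall}
\max_i|v_i|\le\bar m,\quad|M_B|\le(1-\rho)\bar m|B|\quad\Longrightarrow\quad W_B\le\bar m^2\big(e_n-(2-\tau)\log n\big).
\end{equation}

The third lemma produces order at distances much larger than the range of the interaction.

\begin{lem}\label{l:seed}
Let $D\ge1$ and $\varepsilon>0$, and let $B$ be an interval of sufficiently large length $R$. Let $P$ be a ferromagnet such that $K_{xy}\ge J(x-y)$ whenever $|x-y|\le R/D$ and $x,y$ lie within distance $2R\log R$ of $B$. Then $P(M_B^2)\ge(m^2-\varepsilon)R^2$.
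\end{lem}
\begin{proof}
Choose $\beta'\in(\beta_c,\beta)$ and $\rho>0$ so that $m'=m(\beta')$ satisfies $(1-\rho)^3m'^2>m^2-\varepsilon/2$. Let $n$ be a large integer, fixed before $R$. Shortening $B$ by fewer than $n$ sites, we may assume that $n$ divides $R$.

Let $\Lambda$ consist of $k=\lceil\log R\rceil$ consecutive intervals $B_1,\dots,B_k$ of length $R$, each cut into $n$ cells. Let $P_0$ be the ferromagnet on $\Lambda$ with zero field and couplings $\beta'|x-y|^{-2}\one_{\{|x-y|\le R/D\}}$. Let $P_1$ be the measure on $\Lambda$ with plus boundary condition at $\beta'$. Their exponents differ by at most
\[
2\beta kD+C\log(kR)\le C_0Dk,
\]
where $C_0$ depends only on $\beta$.

Put $T=(\beta-\beta')\sum_iW_{B_i}$ and $P_T\propto e^TP_0$. For large $n$, the couplings of $P_T$ are at most $J$ and have range at most $R/D$. By Jensen's inequality, used twice, and by $P_1(\sigma_x\sigma_y)\ge m'^2$,
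\[
P_T(T)\ge\log P_0(e^T)\ge\log P_1(e^T)-2C_0Dk\ge(\beta-\beta')km'^2e_n-2C_0Dk .
\]
Hence some $i$ satisfies $P_T(W_{B_i})\ge m'^2e_n-C_1$, with $C_1$ independent of $n$ and $R$.

Choose $\bar m>m'$ with $(\bar m^2-m'^2)e_n\le1$. By Lemma \ref{l:upper}, with $P_T$-probability tending to one as $R\to\infty$, all cell averages in $B_i$ lie in $[-\bar m,\bar m]$. So \eqref{wall} gives
\[
P_T(W_{B_i})\le\bar m^2e_n-m'^2(\log n)\,P_T\big(|M_{B_i}|\le(1-\rho)m'R\big)+o(1).
\]
The last probability is thus at most $(C_1+2)/(m'^2\log n)$, which is below $\rho$ if $n$ was chosen large. It follows that $P_T(M_{B_i}^2)\ge(1-\rho)^3m'^2R^2$. Translate $\Lambda$ so that $B_i=B$, and apply the Griffiths inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D} for $\alpha=2$]
By Theorem \ref{t:known}(d), we can fix $\tau\in(0,1)$ with $\Theta=(2-\tau)\beta m^2>1$. Fix an integer $q\ge2/m$. Fix a multiple $D$ of $q$ so large that Lemma \ref{l:energy} holds with $n=D$ and $\rho=1/2$, and that
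\[
qe^{2\beta}D^{1-\Theta}\le1/2 .
\]
Fix $\bar m>m$ with $(\bar m^2-m^2)e_D\le1$. For large $N=|I|$, put
\[
n=\Big\lfloor\frac{\log N}{2\log D}\Big\rfloor,\qquad\ell_0=q\Big\lfloor\frac N{qD^n\log^3N}\Big\rfloor,\qquad\ell_k=D^k\ell_0 .
\]
Then $\ell_0\ge N^{1/3}$ and $\ell_n\asymp N/\log^3N$.

\smallskip\noindent\textit{Chains of bad blocks.}
A \emph{$k$-block} is an interval $B$ of length $\ell_k$ whose left endpoint is a multiple of $\ell_k/q$. It is \emph{bad} if $|M_B|\le m\ell_k/2$. The magnetizations of successive $k$-blocks differ by at most $2\ell_k/q\le m\ell_k$. So they have the same sign unless one of the two blocks is bad. A $k$-block is a disjoint union of $D$ of the $(k-1)$-blocks. Hence a bad $k$-block contains a bad $(k-1)$-block, for which there are at most $qD$ choices.

In the same way, if $|M_I|\le mN/3$, then some $n$-block at distance at least $N/\log N$ from $\Z\setminus I$ is bad. We obtain a chain $B_1\subset\dots\subset B_n$ in which $B_k$ is a bad $k$-block. There are at most $C(qD)^n\log^3N$ possible chains.

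\smallskip\noindent\textit{The cost of a chain.}
Fix a chain, cut each $B_k$ into $D$ cells, and write $W_k=W_{B_k}$. The pairs in $W_k$ have distances in $(\ell_{k-1},\ell_k)$, so different values of $k$ involve different pairs. Hence
\[
P_k\propto e^{-\beta(W_k+\dots+W_n)}P
\]
is a ferromagnet, and its couplings equal $J$ at distances up to $\ell_k/D$.

Consider the cell averages $v_i$ of $B_k$ as $N\to\infty$. Lemma \ref{l:seed} gives $\sum_{i,j}P_k(v_iv_j)\ge(m^2-o(1))D^2$. Lemma \ref{l:upper} gives $P_k(v_iv_j)\le m^2+o(1)$ for each $i,j$. Both bounds are uniform in $k$ and in the chain. Therefore $P_k(W_k)\ge m^2e_D-1$ for large $N$. With $P_{n+1}=P$, Jensen's inequality yields
\[
\frac{dP}{dP_1}=\prod_{k=1}^n\frac{e^{\beta W_k}}{P_k(e^{\beta W_k})}\le\prod_{k=1}^ne^{\beta(W_k-m^2e_D+1)} .
\]

Let $\Omega$ be the event that $|M_A|\le\bar m|A|$ for all intervals $A\subset I$ with $|A|\ge\ell_0$. If $\Omega$ occurs and all the $B_k$ are bad, then by \eqref{wall} the last product is at most $(e^{2\beta}D^{-\Theta})^n$. Summing over chains, and bounding $P(\Omega^c)$ by Lemma \ref{l:upper}, we get
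\[
P(|M_I|\le mN/3)\le C2^{-n}\log^3N+CN^2e^{-cN^{1/3}}\le CN^{-\eta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{E}}
In this subsection $1<\alpha\le2$, $\beta>\beta_c$ and $\delta=m/12$.

\begin{lem}\label{l:sign}
There is a function $p(r)$, which is $O(r^{-\eta})$ if $\alpha=2$ and decays faster than any power if $\alpha<2$, such that the following holds. Take an admissible measure on $\Lambda$, and consider the intervals $I\subset\Lambda$ with $|I|\ge r$ and a prescribed left endpoint. With probability at least $1-p(r)$, all of them satisfy $|M_I|\ge2\delta|I|$, and all the $M_I$ have the same sign. The same is true for a prescribed right endpoint. Both statements also hold for $\nu^+$ with $\Lambda=\Z_+$, and then the sign is positive.
\end{lem}
\begin{proof}
We may assume that $r$ is large. Apply Theorem \ref{D} at the lengths $n_0=r$, $n_{j+1}=\lfloor(1+\delta)n_j\rfloor$. Outside an event of the stated probability, $|M|>4\delta n_j$ at each of these lengths. Between the lengths $n_j$ and $n_{j+1}$, the magnetization changes by at most $\delta n_j$. This proves the statement for admissible measures.

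Theorem \ref{D} passes to $\nu^+=\lim\nu_N$. So $\nu^+$-almost surely, $M_{[0,n)}/n$ is either eventually at least $2\delta$ or eventually at most $-2\delta$. By tail triviality and $\nu^+(\sigma_x)\ge0$, the first alternative holds almost surely. This fixes the sign for a prescribed left endpoint. For a prescribed right endpoint, the longest interval has left endpoint $0$, so it suffices to double $p$.
\end{proof}

The next lemma says that a fixed fraction of the plus boundary field already selects the plus phase.

\begin{lem}\label{l:weak}
Fix $\theta\in(0,1]$. Let $\omega(R)$ be the supremum of
\[
\sum_{z\in\Delta}\av{\sigma_x;\sigma_z}_{\Delta,\theta h^\Delta}\,h^\Delta_z
\]
over all sites $x$ and finite intervals $\Delta\supset[x-R,x+R]$. Then $\omega(R)\to0$ as $R\to\infty$.
\end{lem}
\begin{proof}
By \eqref{ghs2}, it suffices to show that for each $\theta\in(0,1]$, every weak limit point $\pi$ of $\av{\cdot}_{\Delta,\theta h^\Delta}$, as $\Delta=[a,b]\uparrow\Z$, equals $\mu^+$.

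Fix $r$. Apply Lemma \ref{l:sign} to three families of intervals: those with left endpoint $a$, those with right endpoint $b$, and those with left endpoint $0$. The second family shares an interval with each of the other two. So with probability at least $1-3p(r)$, the conclusion of the lemma holds for all three with one common sign.

Let $H=\sum_zh_z^\Delta\sigma_z$. The field $h^\Delta$ is the sum of a part that decreases away from $a$ and a part that decreases away from $b$. If the common sign is negative, summation by parts therefore gives
\[
H\le-2\delta\sum_zh_z^\Delta+Cr .
\]
The right-hand side tends to $-\infty$, because $\alpha\le2$. Flipping all spins shows that $\{H\le-t\}$ has probability at most $e^{-2\theta t}$. Hence $\pi(M_{[0,r)}>0)\ge1-3p(r)$.

The even correlations of $\pi$ lie between those of the free and plus states, which agree by Theorem \ref{t:known}(a). So the sum of $\pi$ and its spin flip is $\mu^++\mu^-$. In particular $M_{[0,r)}/r\to\pm m$ almost surely under $\pi$, and by the previous paragraph the limit is $+m$. Thus $\pi\le\mu^+$, which means $\pi=\mu^+$.
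\end{proof}

We now derive a recursion for $U(t)=\sup_{y\ge t}u(y)$, in the spirit of the block criterion of Dobrushin and Shlosman \cite{DS}. The difficulty is that GHS requires non-negative fields, while the field produced by the spins outside a fixed block can be negative. We therefore let the configuration choose the block.

Fix $\varepsilon\in(0,1)$, let $x$ be large, and put $R=\lfloor x^\varepsilon\rfloor$. For $a\in(x-2R,x-R]$ and $b\in[x+R,x+2R)$, define the events
\begin{align*}
\mathcal A_a&=\{M_{[y,a)}\ge\delta(a-y)\text{ for all }0\le y<a\},\\
\mathcal B_b&=\{M_{(b,y]}\ge\delta(y-b)\text{ for all }y>b\}.
\end{align*}

\smallskip\noindent\textbf{Claim 1.} \emph{With $\nu^+$-probability at least $1-p(R)$, at least $\delta R$ of the events $\mathcal B_b$ occur. The same holds for the events $\mathcal A_a$.}

\smallskip
For $y\ge x+R$ let $X_y=M_{(x+R,y]}-\delta(y-x-R)$, and let $F(b)=\inf_{y\ge b}X_y$. Then $F(x+R)\le0$. By Lemma \ref{l:sign}, $F(x+2R)\ge\delta R$ with probability at least $1-p(R)$. If $F(b+1)>F(b)$, then $F(b)=X_b$. In that case $\mathcal B_b$ occurs and $F(b+1)-F(b)\le1$. This proves the first statement, and the second is its mirror image.

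\smallskip\noindent\textbf{Claim 2.} \emph{Let $\Delta=[a,b]$. Let $\sigma\le\sigma'$ be a coupling of $\nu^+$ and $\nu'$. Assume that, given both configurations outside $\Delta$, each of them is distributed in $\Delta$ according to its own Gibbs kernel. Then, with $\omega$ as in Lemma \ref{l:weak} for $\theta=\delta/2$,}
\[
\E\big[\one_{\mathcal A_a\cap\mathcal B_b}(\sigma)\,(\sigma'_x-\sigma_x)\big]\le\omega(R)\big(U(x/2)+C(R/x)^{\alpha-1}\big).
\]

The fields acting on $z\in\Delta$ are
\[
g_z=\sum_{y\in\Z_+\setminus\Delta}J(z-y)\sigma_y,\qquad g'_z=h_z+\sum_{y\in\Z_+\setminus\Delta}J(z-y)\sigma'_y\ \ge\ g_z .
\]
We have $h_z\le Cx^{1-\alpha}$ and $h_z^\Delta\ge cR^{1-\alpha}$. On $\mathcal A_a\cap\mathcal B_b$, summation by parts gives
\[
g_z\ge\delta(h_z^\Delta-h_z)\ge\delta h_z^\Delta/2 .
\]
By \eqref{ghs1}, the expectation in the claim is therefore at most
\[
\sum_{z\in\Delta}\av{\sigma_x;\sigma_z}_{\Delta,\delta h^\Delta/2}\;\E[g'_z-g_z].
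\]
Separating the sites $y<x/2$ from the others, we find
\[
\E[g_z'-g_z]\le U(x/2)h_z^\Delta+Cx^{1-\alpha}\le\big(U(x/2)+C(R/x)^{\alpha-1}\big)h_z^\Delta .
\]
This proves Claim 2.

\smallskip\noindent\textit{The couplings.}
By FKG and Strassen's theorem, we can couple $\nu^+$ and $\nu'$ monotonically outside $[x-2R,x+2R]$. We then reveal the remaining sites one at a time. At each site we draw the two spins from their own conditional laws, using a common uniform variable. By FKG this preserves $\sigma\le\sigma'$.

Let $\E$ refer to revealing the sites from left to right. Let $\E_a$ refer to revealing the sites left of $a$ from left to right, and then the remaining ones from right to left. The quantity $\one_{\mathcal A_a}(\sigma)(\sigma'_x-\sigma_x)$ has the same mean under $\E$ and $\E_a$. Moreover, $\E_a$ satisfies the hypothesis of Claim 2 for every $b$. Since $0\le\sigma'_x-\sigma_x\le2$, Claim 1 gives
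\begin{align*}
u(x)&\le2p(R)+\frac1{\delta R}\sum_a\E_a\big[\one_{\mathcal A_a}(\sigma'_x-\sigma_x)\big]\\
&\le(2+2/\delta)\,p(R)+\frac1{(\delta R)^2}\sum_{a,b}\E_a\big[\one_{\mathcal A_a\cap\mathcal B_b}(\sigma'_x-\sigma_x)\big].
\end{align*}
There are $R^2$ pairs $(a,b)$, and $\omega(R)\le\delta^2/4$ for large $x$. So Claim 2 yields
\[
u(x)\le\tfrac14U(x/2)+Cp(R)+C(R/x)^{\alpha-1}.
\]

If $\alpha<2$, put $\gamma=(1-\varepsilon)(\alpha-1)$, where $\varepsilon$ is arbitrarily small. If $\alpha=2$, put $\varepsilon=1/2$ and $\gamma=\min(\eta,1)/2$. In both cases $U(t)\le\frac14U(t/2)+Ct^{-\gamma}$ for large $t$. Since $\gamma\le1$ and $U\le2$, iteration gives $U(t)=O(t^{-\gamma})$.\qed

\subsection{Proof of Theorem \ref{B}}
By Proposition \ref{p:crit}, it suffices to prove (i)--(iii).

\medskip\noindent\textit{Part (i).}
As in \cite{EFMV}, we bound a relative entropy. Let $\mathcal J(P,P')$ be the sum of the relative entropy of $P$ with respect to $P'$ and that of $P'$ with respect to $P$. This functional is jointly convex and weakly lower semicontinuous. If $P\propto e^FP'$, then $\mathcal J(P,P')=P(F)-P'(F)$.

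Let $\mu_N$ be the measure on $[-N,N]$ with plus boundary condition, extended by $+1$ outside. Given $\xi=(\sigma_y)_{y<0}$, the spins in $[0,N]$ have law proportional to $e^F\nu_N$, where $F=\sum_{y<0\le z\le N}J(z-y)\sigma_y\sigma_z$. By convexity,
\begin{equation}\label{ent}
\mathcal J(\mu_N|_{[0,N]},\nu_N)\le\sum_{y<0\le z\le N}J(z-y)\,\mu_N(\sigma_yD_z),\qquad D_z=\mu_N(\sigma_z\mid\xi)-\nu_N(\sigma_z).
\end{equation}

By FKG, $D_z\le\nu_N'(\sigma_z)-\nu_N(\sigma_z)$. This difference increases with $N$ by GHS, since $\nu_N$ is obtained from $\nu_{N+1}$ by sending the field at $N+1$ to infinity. Hence $D_z\le u(z)$. By the Griffiths inequality, $\mu_N(D_z)\ge0$. Together these give $\mu_N(|D_z|)\le2u(z)$. Letting $N\to\infty$, we obtain
\[
\mathcal J(\mu^+,\nu^+)\le2\sum_{z\ge0}h_zu(z).
\]
Let $\beta>\beta_c$ and $3/2<\alpha\le2$. In Theorem \ref{E} we may then take $\gamma>2-\alpha$, so the series converges.

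If $\beta<\beta_c$, both Gibbs measures are unique, and we use \eqref{ent} with free boundary conditions instead. The half-line magnetization then vanishes. The right-hand side is thus at most $\sum_{r\ge1}rJ(r)G(r)$, which is finite by Theorem \ref{t:known}(b). This recovers Theorem \ref{t:prior}(iii).

\medskip\noindent\textit{Part (ii).}
Let $\nu$ be a half-line Gibbs measure. We use a statistic of the kind studied in \cite{Cha}. For $x\ge0$ put
\[
t_x=\sum_{y\ge0}J(x-y)\sigma_y,\qquad Y_x=\sigma_x-\tanh t_x .
\]
Under $\nu$, the variable $Y_x$ has mean zero given all spins other than $\sigma_x$. For $y\ne x$, the variable $Y_y$ differs by at most $J(x-y)$ from a function that does not depend on $\sigma_x$. Hence $|\nu(Y_xY_y)|\le2J(x-y)$.

Let $s_n=\sum_{x<n}h_x^2$, which diverges because $\alpha\le3/2$. Let $T_n=s_n^{-1}\sum_{x<n}h_xY_x$. Then $\nu(T_n^2)\le C/s_n\to0$.

Now put $g_x=\sum_{y<0}J(x-y)\sigma_y$ and $\tilde Y_x=\sigma_x-\tanh(t_x+g_x)$. Define $\tilde T_n$ from $\tilde Y$ as $T_n$ was defined from $Y$. The same argument gives $\mu^+(\tilde T_n^2)\to0$. Pass to a subsequence along which $T_n\to0$ $\nu$-a.s.\ and $\tilde T_n\to0$ $\mu^+$-a.s.

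By the ergodic theorem and summation by parts, $g_x/h_x\to m>0$ $\mu^+$-a.s. Since $t_x$ and $g_x$ are uniformly bounded, $Y_x-\tilde Y_x\ge ch_x$ for all large $x$. So $\liminf T_n\ge c$ $\mu^+$-a.s.\ along our subsequence. The $T_n$ depend only on the spins in $\Z_+$, and therefore $\mu^+\perp\nu$. The statement for $\mu^-$ follows by symmetry.

\medskip\noindent\textit{Part (iii).}
Here $m=0$. So $\mu=\mu^\pm$ and $\nu=\nu^+$ are the only Gibbs measures, and both are limits of free measures. Let $V(L)=\mu(M_{[0,L)}^2)$.

\smallskip\noindent\textbf{Claim 1.} $V(L)\asymp L^\alpha$.

\smallskip
The upper bound is Theorem \ref{t:known}(c). Applying \eqref{simon} to $\Lambda=[-n,n]$ and $x=0$ gives
\[
1\le C\sum_{|z|\le n}G(z)(n+1-|z|)^{1-\alpha}.
\]
Summing over $0\le n<L$ gives $\sum_{|z|<L}G(z)\ge cL^{\alpha-1}$. Hence $V(2L)\ge cL^\alpha$. Since $V$ is increasing, the claim follows.

\smallskip\noindent\textbf{Claim 2.} \emph{If $\mu\ll\nu$, then $|M_{[0,L)}|/\sqrt{V(L)}\to1$ in $\mu$-probability.}

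\smallskip
Let $X_L=L^{-\alpha/2}M_{[L,2L)}$. By \eqref{ghs3}, Claim 1 and the Griffiths inequality, the $X_L$ are uniformly sub-Gaussian under both $\mu$ and $\nu$. Since $\nu$ is tail trivial, backward martingale convergence shows that the restrictions of $\mu$ and $\nu$ to $[L,\infty)$ approach each other in total variation. Hence every sequence of values of $L$ has a subsequence along which $X_L$ converges, in law and with all moments, to the same variable $X$ under both measures. By Claim 1, $\E X^2>0$.

Now delete all couplings across the origin, except those between $[-2L,-L)$ and $[L,2L)$. Lower the latter to $\kappa L^{-\alpha}$, where $0<\kappa\le\beta4^{-\alpha}$. By the Griffiths inequality and symmetry,
\[
\mu(X_L^2)\ge\frac{\E[X_L^2\cosh(\kappa X_LX_L')]}{\E[\cosh(\kappa X_LX_L')]},
\]
where on the right $X_L$ and $X_L'$ are independent, each with the law of $X_L$ under $\nu$. For small $\kappa$, the sub-Gaussian bounds make both integrands uniformly integrable. In the limit we obtain
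\[
\E[X^2]\,\E[\psi(X)]\ge\E[X^2\psi(X)],\qquad\psi(t)=\E\cosh(\kappa tX).
\]
The function $\psi$ is strictly increasing in $|t|$. So this inequality forces $|X|$ to be constant. Claim 2 now follows from the translation invariance of $\mu$.

\smallskip
Suppose that $\mu\ll\nu$. By Claim 2 and FKG, $M_{[0,L)}$ and $M_{[L,2L)}$ are both positive with probability at least $1/4-o(1)$. On that event $M_{[0,2L)}/\sqrt{V(L)}$ tends to $2$ in probability. Claim 2 at length $2L$ then gives $V(2L)/V(L)\to4$. This contradicts Claim 1, because $\alpha<2$.\qed

\subsection{Proof of Theorem \ref{C}}
We first bound $b(n)=\log(Z_n\lambda^{-n})$ from below. Let $W$ be the interaction between the two halves of $[0,2n)$. By the Jensen and Griffiths inequalities,
\[
b(2n)-2b(n)=\log(Z_{2n}/Z_n^2)\le\av{W}_{[0,2n),0}\le w(2n).
\]
We iterate this, using $b(n)=o(n)$ and $w(2^kn)\le w(n)+\beta k\log2$. The result is
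\[
b(n)\ge-\sum_{k\ge1}2^{-k}w(2^kn)\ge-w(n)-C.
\]
So \eqref{div} implies
\begin{equation}\label{rec}
\sum_nZ_n^2\lambda^{-2n}=\infty .
\end{equation}

Let $Z_k^+=\La^k\one(1,1,\dots)$, which is the partition function of $\nu_{k-1}$. The ratio $Z^+_{k+n}/Z_k^+$ is the $\nu_{k-1}$-expectation of the continuous function $\La^n\one$, evaluated with plus spins appended. As $k\to\infty$ it tends to $\nu^+(\La^n\one)=\lambda^n$.

We use the random current representation of $\nu_N$, with a ghost vertex carrying the field \cite{Aiz,ADS}. The partition function of a ferromagnet on $k$ sites is $2^k$ times the total weight of its sourceless currents. By the switching lemma, $\nu_N(\sigma_0)^2$ is the probability that $0$ is connected to the ghost in the sum of two independent sourceless currents.

Call $k\ge1$ a \emph{cut} if no edge from $[0,k)$ to its complement, the ghost included, carries current in this sum. Weights factorize at a cut. Let $F_k$ be $4^k$ times the total weight of the pairs of sourceless currents on $[0,k)$, in zero field, with no cut in $[1,k)$. With $Z_0=1$, decomposing at the first cut gives
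\[
Z_n^2=\sum_{k=1}^nF_kZ_{n-k}^2 .
\]
Together with \eqref{rec}, this renewal equation forces $\sum_kF_k\lambda^{-2k}\ge1$. The probability that the first cut is $k$ equals $F_k(Z^+_{N+1-k}/Z^+_{N+1})^2$, which tends to $F_k\lambda^{-2k}$. A cut separates $0$ from the ghost. Therefore
\[
\nu^+(\sigma_0)^2\le1-\sum_kF_k\lambda^{-2k}\le0 .
\]

The second Griffiths inequality gives $\nu^+(\sigma_0)\ge\tanh(J(x))\,\nu^+(\sigma_x)$ for $x\ge1$. So $\nu^+(\sigma_x)=0$ for all $x$. The half-line Gibbs measure is thus unique, hence tail trivial and invariant under the spin flip. By Theorem \ref{t:known}(d), $m>0$. The tail events $\{M_{[0,n)}/n\to m\}$ and $\{M_{[0,n)}/n\to-m\}$ are therefore disjoint and equally likely under $\nu^+$, so both are null. They carry $\mu^+$ and $\mu^-$ respectively, and Proposition \ref{p:crit} completes the proof.\qed

\section{Final remarks and future directions}\label{s:final}

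The table shows the best kind of eigenfunction available in each region of the phase diagram. For $\alpha>2$ there is always a continuous one.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
&$1<\alpha\le3/2$&$3/2<\alpha<2$&$\alpha=2$\\\hline
$\beta>\beta_c$&none&$L^1$, not continuous&$L^1$, not continuous\\
$\beta=\beta_c$&none&none&none, granting \eqref{bh}\\
$\beta<\beta_c$&$L^1$, not continuous&continuous&continuous
\end{tabular}
\end{center}

\begin{itemize}
\item[(a)] For $3/2<\alpha<2$, the critical temperature is the only one at which no integrable eigenfunction exists. The obstruction there is that the two half-lines interact with strength of order one at every scale.
\item[(b)] At $(2,\beta_c)$, the absence of a continuous eigenfunction is unconditional, by Theorem \ref{A}. The absence of an integrable one rests on \eqref{div}, which we have not proved ourselves. A direct proof of \eqref{div} or \eqref{rec} would be of interest.
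\item[(c)] Our arguments use ferromagnetic correlation inequalities throughout. They do not apply to the non-ferromagnetic interactions treated at high temperature in \cite{EFMV}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Aiz} M. Aizenman, \emph{Geometric analysis of $\varphi^4$ fields and Ising models}, Comm. Math. Phys. 86 (1982).
\bibitem{ABF} M. Aizenman, D. Barsky, R. Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys. 47 (1987).
\bibitem{ACCN} M. Aizenman, J. Chayes, L. Chayes, C. Newman, \emph{Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models}, J. Stat. Phys. 50 (1988).
\bibitem{ADS} M. Aizenman, H. Duminil-Copin, V. Sidoravicius, \emph{Random currents and continuity of Ising model's spontaneous magnetization}, Comm. Math. Phys. 334 (2015).
\bibitem{Ber} N. Berger, \emph{Transience, recurrence and critical behavior for long-range percolation}, Comm. Math. Phys. 226 (2002).
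\bibitem{BJO} N. Berger, A. Johansson, A. \"Oberg, \emph{Equality of the critical inverse temperatures for the one- and two-sided Dyson models}, arXiv:2512.17451.
\bibitem{Bh1} D. Bhattacharya, \emph{Universal critical jump for inverse-square Ising ferromagnets}, arXiv:2610.36131.
\bibitem{Bh2} D. Bhattacharya, \emph{Universal critical relations and nonuniversal scaling in inverse-square Ising chains}, arXiv:2611.11546.
\bibitem{BEEL} R. Bissacot, E. Endo, A. van Enter, A. Le Ny, \emph{Entropic repulsion and lack of the $g$-measure property for Dyson models}, Comm. Math. Phys. 363 (2018).
\bibitem{Cha} S. Chatterjee, \emph{Stein's method for concentration inequalities}, Probab. Theory Related Fields 138 (2007).
\bibitem{CDLS} L. Cioletti, M. Denker, A. Lopes, M. Stadlbauer, \emph{Spectral properties of the Ruelle operator for product-type potentials on shift spaces}, J. London Math. Soc. 95 (2017).
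\bibitem{CLS} L. Cioletti, A. Lopes, M. Stadlbauer, \emph{Ruelle operator for continuous potentials and DLR-Gibbs measures}, Discrete Contin. Dyn. Syst. 40 (2020).
\bibitem{DS} R. Dobrushin, S. Shlosman, \emph{Constructive criterion for the uniqueness of Gibbs field}, in Statistical Physics and Dynamical Systems, Birkh\"auser, 1985.
\bibitem{DGT} H. Duminil-Copin, C. Garban, V. Tassion, \emph{Long-range models in 1D revisited}, Ann. Inst. H. Poincar\'e Probab. Statist. 60 (2024).
\bibitem{DT} H. Duminil-Copin, V. Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. 343 (2016).
\bibitem{Dys} F. Dyson, \emph{Existence of a phase-transition in a one-dimensional Ising ferromagnet}, Comm. Math. Phys. 12 (1969).
\bibitem{EFMV} A. van Enter, R. Fern\'andez, M. Makhmudov, E. Verbitskiy, \emph{On an extension of a theorem by Ruelle to long-range potentials}, arXiv:2404.07326.
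\bibitem{FV} S. Friedli, Y. Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. Lieb, B. Simon, \emph{Phase transitions and reflection positivity I}, Comm. Math. Phys. 62 (1978).
\bibitem{FS} J. Fr\"ohlich, T. Spencer, \emph{The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy}, Comm. Math. Phys. 84 (1982).
\bibitem{Geo} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter, 2011.
\bibitem{GHS} R. Griffiths, C. Hurst, S. Sherman, \emph{Concavity of magnetization of an Ising ferromagnet in a positive external field}, J. Math. Phys. 11 (1970).
\bibitem{JOP19} A. Johansson, A. \"Oberg, M. Pollicott, \emph{Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures}, Ergodic Theory Dynam. Systems 39 (2019).
\bibitem{JOP25} A. Johansson, A. \"Oberg, M. Pollicott, \emph{Continuous eigenfunctions of the transfer operator for Dyson models}, Math. Z. 310 (2025).
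\bibitem{M1} M. Makhmudov, \emph{The eigenfunctions of the transfer operator for the Dyson model in a field}, arXiv:2502.09588.
\bibitem{M2} M. Makhmudov, \emph{Concentration inequalities and transfer operators for supercritical Dyson models}, arXiv:2508.01703.
\bibitem{Pan} R. Panis, \emph{Triviality of the scaling limits of critical Ising and $\varphi^4$ models with effective dimension at least four}, arXiv:2309.05797.
\bibitem{Rao} A. Raoufi, \emph{Translation-invariant Gibbs states of the Ising model: general setting}, Ann. Probab. 48 (2020).
\bibitem{Rue} D. Ruelle, \emph{Statistical mechanics of a one-dimensional lattice gas}, Comm. Math. Phys. 9 (1968).
\bibitem{Wal} P. Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans. Amer. Math. Soc. 214 (1975).
\end{thebibliography}

\end{document}
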